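# A Universal Scatter Pair for ICS, with Application to Multivariate Outlier Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariant Coordinate Selection (ICS) is used for outlier detection because it can recover Fisher's discriminant subspace without group labels. This property holds only under an eigenvalue condition that depends on the scatter pair and on the unknown distribution. It is shown that the condition can be removed. An explicit, robust and continuous pair is constructed whose first $q$ components span Fisher's subspace for every mixture of elliptical distributions with common shape in $\mathbb R^p$, provided that this subspace has dimension $q\le p-2$. The number of groups, their proportions, their separation and their tails are arbitrary. The bound is sharp, since no continuous pair succeeds on all mixtures with $q=p-1$. The subspace is estimated at the root-$n$ rate, and a selection rule with a distribution-free finite-sample level is given. For a fixed configuration of groups, a sample size polynomial in $p$ suffices, without any moment assumption.

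## 1. Introduction

In quality control and fraud detection, anomalies often affect a few linear combinations of many variables. The Mahalanobis distance is affine invariant, but it adds up all directions, and Archimbaud et al. (2018) showed that it loses power as uninformative directions accumulate. They proposed to reduce the dimension first by ICS (Caussinus and Ruiz, 1990; Tyler et al., 2009), which diagonalizes two scatter matrices simultaneously.

The justification is Theorem 4 of Tyler et al. (2009). Under an elliptical mixture, the uninformative directions share one ICS eigenvalue. *If no other direction has this eigenvalue*, the remaining components span Fisher's subspace. The theorem does not say when this happens, nor whether these components come first or last.

Answers are known in special cases. For two Gaussian groups with equal covariances, the pair $\mathrm{COV}$–$\mathrm{COV}_4$ ranks Fisher's direction first below about 21% of outliers, last above this value, and misses it at this value. Archimbaud et al. (2018) treat a few other mixtures. Becquart et al. (2024) study three groups and groups without internal variability, and find numerically that failures seem rare. To our knowledge, no pair has been shown to work on the whole model.

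More is known when the noise is Gaussian. Non-Gaussian component analysis (Blanchard et al., 2006; Tan and Vershynin, 2018; Goyal and Shetty, 2019) and the density information matrix (Hui and Lindsay, 2010; Hofmeyr, 2026) then isolate the noise, and its dimension can be tested (Nordhausen et al., 2017). These methods regard heavy-tailed elliptical noise as signal. Archimbaud et al. (2018) also attribute the selection of too many components on their industrial data to the Gaussian assumption.

In the present paper, we determine exactly when a pair can work on the whole elliptical model. Our first objective is to describe the obstacles. Pairs with different influence functions are blind to some two-group Gaussian mixtures at every small contamination level. When $q=p-1$, every continuous pair fails somewhere.

Then we show that for $q\le p-2$ every scatter matrix has a partner with which ICS always succeeds and ranks the relevant components first. The partner is built from the rotations that leave the standardized distribution unchanged. Estimating such symmetries by the null space of a quadratic form is the idea of Lie PCA (Cahill et al., 2020), and comparing distributions through characteristic functions is standard in kernel methods (Gretton et al., 2012). The new step turns this null space, which is discontinuous in the distribution, into a continuous scatter matrix that separates signal from noise exactly.

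Section 2 contains the negative results and Section 3 the construction and main theorem. Section 4 deals with estimation, component selection and outlier identification. Section 5 considers large dimensions, and Section 6 concludes. Proofs are in the appendices.

## 2. Behavior of scatter pairs under elliptical mixtures

Let $p\ge3$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius (Hilbert–Schmidt) norm and $\Pi_N$ for the orthogonal projection on a subspace $N$. The model of Tyler et al. (2009) is

$$X=\mu_J+R_J\,\Gamma^{1/2}U. \tag{1}$$

The label $J$ equals $j\in\{1,\dots,k\}$ with probability $\epsilon_j>0$, and $U$ is uniform on the unit sphere. Each radius $R_j>0$ has an arbitrary density, and $J,U,R_1,\dots,R_k$ are independent. The centers $\mu_j$ are distinct and $\Gamma$ is positive definite. Outliers correspond to groups with small weights.

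Fisher's subspace is the span of the vectors $\Gamma^{-1}(\mu_j-\mu_1)$. Let $\mathcal E_q$ be the set of distributions (1) for which it has dimension $q$. In *canonical coordinates*, $\Gamma=I$ and the centers affinely span $F=\mathbb R^q\times\{0\}$. We put $N=F^\perp$.

Location and scatter functionals satisfy $m(TX+b)=Tm(X)+b$ and $V(TX+b)=TV(X)T'$ for invertible $T$, with $V$ positive definite. ICS computes the eigenvalues $\rho_1\ge\dots\ge\rho_p$ and the eigenvectors of $V_1^{-1}V_2$. In canonical coordinates the rotations and reflections of $N$ preserve the distribution, so that

$$m=(m_F,0),\qquad V=\mathrm{diag}(V_F,\gamma I_{p-q}). \tag{2}$$

Hence $N$ lies in an eigenspace of $V_1^{-1}V_2$. We call the corresponding eigenvalue the *noise eigenvalue*. The condition of Tyler et al. (2009) is that its multiplicity is exactly $p-q$.

We call a functional *continuous* if it is defined at least on the mixtures (1) with all moments finite, and converges along sequences of such mixtures that converge weakly and in all moments. This mild requirement is met by $\mathrm{COV}$, by $\mathrm{COV}_4$ and by Student M-functionals.

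At $\Phi=\mathcal N(0,I)$, the influence function of a scatter functional with $V(\Phi)=I$ has the form $a(|x|)xx'-b(|x|)I$, where $\int a(|x|)|x|^4\,d\Phi=p(p+2)$ (Hampel et al., 1986, Section 5.3). We call $V$ *regular* if it is continuous and has such an influence function, with $a,b$ continuous and of polynomial growth, whose integral against any Gaussian $G$ is the derivative of $V((1-\epsilon)\Phi+\epsilon G)$ at $\epsilon=0$.

**Proposition 1.** *Let $V_1,V_2$ be regular with $a_1\ne a_2$. There is $\sigma>0$ such that, for every small enough $\epsilon>0$, the mixtures*
$$(1-\epsilon)\,\mathcal N(0,I)+\epsilon\,\mathcal N(\delta e_1,\sigma^2I),\qquad\delta>0,$$
*include one for which Fisher's direction is ranked first, one for which it is ranked last, and one for which $\rho_1=\dots=\rho_p$.*

For $\mathrm{COV}$–$\mathrm{COV}_4$, one has $(a_2-a_1)(r)=(r^2-p-4)/(p+2)$. The invisible cluster is a tight one at distance about $\sqrt{p+4}$. It lies far out along its own direction, yet its Mahalanobis distance is ordinary.

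The second obstacle concerns all pairs.

**Proposition 2.** *For every continuous pair, there is a mixture in $\mathcal E_{p-1}$ whose noise eigenvalue is not simple.*

## 3. Invariant Coordinate Selection with a universal pair

### 3.1. Scatter matrices

Let $(m,V_1)$ be any location and scatter functionals. Fix an integer $d\le p-2$, an upper bound on the dimension of the structure sought. The choice $d=p-2$ is allowed. Standardize $X$ and map it to the unit sphere of $\mathbb R^{p+1}$:

$$Z=V_1^{-1/2}(X-m),\qquad Y=(Y_0,\dots,Y_p)'=y(Z),\qquad y(z)=\frac{(\sqrt p,\,z')'}{\sqrt{p+|z|^2}}.$$

Let $\mathfrak{so}(p)$ be the space of antisymmetric $p\times p$ matrices. It has dimension $\ell=p(p-1)/2$, and we give it the inner product $\langle A,B\rangle=\frac12\mathrm{tr}(A'B)$. Its elements act on the last $p$ coordinates of $Y$.

With $\nu=\mathcal N(0,I_{p+1})$, define $D:\mathfrak{so}(p)\to L^2(\nu)$ by

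$$(DA)(t)=\mathbb E\big[i\,(t'AY)\,e^{it'Y}\big].$$

This is the derivative of the characteristic function of $Y$ along the rotation generated by $A$. We regard $L^2(\nu)$ as a real Hilbert space. If $\tilde Y$ is an independent copy of $Y$, a Gaussian integration gives

$$\langle DA,DB\rangle=\mathbb E\Big[e^{Y'\tilde Y-1}\big\{(AY)'(B\tilde Y)-(Y'A\tilde Y)(Y'B\tilde Y)\big\}\Big]. \tag{3}$$

Let $s_1^2\le\dots\le s_\ell^2$ be the eigenvalues of this form, with $s_j\ge0$ and orthonormal eigenvectors $A_1,\dots,A_\ell$. Let $s_*$ be the smallest positive $s_j$, when there is one. Put $\kappa=p-d-3/2$ and

$$C(\tau)=\sum_{j:\,s_j\le\tau}A_jA_j',\qquad M=\int_0^\infty\Big(I-\frac{C(\tau)}{\kappa}\Big)_+d\tau, \tag{4}$$

where $(\cdot)_+$ replaces negative eigenvalues by zero. The second scatter matrix is

$$V_2=V_1^{1/2}(I+M)V_1^{1/2}. \tag{5}$$

The matrix $C(\tau)$ does not depend on the choice of eigenvectors. It equals $(p-1)I$ for $\tau\ge s_\ell$, so the integral is a finite sum:
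$$M=\sum_{j=0}^{\ell-1}(s_{j+1}-s_j)\Big(I-\kappa^{-1}\sum_{i\le j}A_iA_i'\Big)_+,\qquad s_0=0.$$

The matrix $C(\tau)$ measures how much each direction is moved by rotations that are symmetries up to a tolerance $\tau$. Noise directions exceed the level $\kappa$ at every tolerance, so the positive part removes them exactly. Signal directions stay below this level for small tolerances. Integrating over $\tau$ makes the result continuous.

### 3.2. Recovery of Fisher's subspace

The *signal dimension* $q(P)$ of an arbitrary distribution $P$ is the smallest $q$ for which some invertible affine map gives $TX+b=(S,E)$, where $S\in\mathbb R^q$ and $(S,OE)$ has the same law as $(S,E)$ for every orthogonal $O$. The first $q$ rows of $T$ span the *signal subspace*.

**Theorem 1.** *Let $V_2$ be given by (5), and let $P$ be a distribution at which $(m,V_1)$ is defined.*

*(a) $V_2$ is a scatter functional and $V_1\preceq V_2\preceq2V_1$. If $P_n\to P$ weakly and $(m,V_1)(P_n)\to(m,V_1)(P)$, then $V_2(P_n)\to V_2(P)$.*

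*(b) If $P\in\mathcal E_q$ with $q\le d$, then*
$$\rho_1\ge\dots\ge\rho_q>1=\rho_{q+1}=\dots=\rho_p,$$
*and the first $q$ eigenvectors span Fisher's subspace. For $q\ge1$, $\rho_q\ge1+s_*$.*

*(c) If $d<p/2$, the same ordering holds for every distribution with $q=q(P)\le d$. The signal subspace is then unique and is spanned by the first $q$ eigenvectors. For $q\ge1$, $\rho_q\ge1+s_*/(2q-1)$.*

By (a), $V_2$ has the same breakdown point as $V_1$. Taking $d=p-2$ and a Student M-functional for $(m,V_1)$, we obtain with Proposition 2 the following characterization.

**Corollary 1.** *A continuous scatter pair whose noise eigenvalue has multiplicity exactly $p-q$ throughout $\mathcal E_q$ exists if and only if $q\le p-2$. A single weakly continuous pair works for all these $q$ and ranks Fisher's components first.*

**Remark 1.** Part (c) requires no mixture structure. For $q<p/2$, it covers non-Gaussian component models and the barrow wheel and scale-shift models of Archimbaud et al. (2018), at any contamination level. For $q\ge p/2$ the signal subspace need not be unique, since two different blocks of $p-q$ coordinates may both be rotation invariant.

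## 4. ICS implementation for outlier detection

### 4.1. The choice and estimation of the scatter pair

A convenient choice for $(m,V_1)$ is the Student M-functional with $p$ degrees of freedom. It solves

$$\mathbb E\,w=1,\qquad\mathbb E[wZ]=0,\qquad\mathbb E[wZZ']=I,\qquad\text{where } w=\frac{2p}{p+|Z|^2}=2Y_0^2. \tag{6}$$

It exists and is unique when every proper affine subspace $H$ has probability below $(\dim H+p)/(2p)$. On this domain it is weakly continuous and its sample version is root-$n$ consistent (Kent and Tyler, 1991; Dudley et al., 2009; Dümbgen et al., 2015).

Hats denote functionals evaluated at the empirical distribution of $n$ independent observations. Formula (3) then becomes a double sum. Once the data are standardized, computing $\hat V_2$ takes $O(n^2p^4+p^6)$ operations and involves no search over directions.

By affine invariance, errors can be measured in coordinates where $m(P)=0$ and $V_1(P)=I$. For $\alpha\in(0,1)$, put

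$$e_n=\|\hat V_1^{-1/2}-I\|+\frac{|\hat V_1^{-1/2}\hat m|}{\sqrt p},\qquad c_n=\frac{1+\sqrt{2\log(1/\alpha)}}{\sqrt n},\qquad\eta_n=\frac{p^{5/2}}{\kappa}(6e_n+c_n).$$

**Proposition 3.** *With probability at least $1-\alpha$, $\|\hat M-M\|_F\le\eta_n$ and $\max_j|\hat\rho_j-\rho_j|\le\eta_n$. Under Theorem 1(b) or (c) with $q\ge1$, on the same event, the largest angle $\theta_n$ between the spans of the first $q$ sample and population eigenvectors satisfies*
$$\sin\theta_n\le e_n+\frac{2\eta_n}{\rho_q-1}.$$

With the choice (6), Fisher's subspace is therefore estimated at the root-$n$ rate for every mixture (1) with $q\le d$.

### 4.2. The invariant components selection

The noise eigenvalue equals one whatever the tails. By Proposition 3, keeping the components with $\hat\rho_j>1+\tau_n$ is consistent whenever $e_n=O_P(n^{-1/2})$, $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$.

A finite-sample level can also be guaranteed. Standardize the $n$ observations with location and scatter estimates from a separate part of the data, and define $Y$ accordingly. Let $\mathfrak a$ be the space of $(p+1)\times(p+1)$ matrices with zero first row, with the Frobenius norm. For $L\in\mathfrak a$, put

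$$v_L(y)=Ly-(y'Ly)y,\qquad(D^{\mathfrak a}L)(t)=\mathbb E\big[i\,t'v_L(Y)\,e^{it'Y}\big].$$

This extends $D$ from rotations to all affine motions. Let $\tilde q$ be the smallest $j\ge0$ such that at least $\binom{p-j}{2}$ singular values of the empirical operator $\hat D^{\mathfrak a}$ are at most $\sqrt p\,c_n$.

**Proposition 4.** *Conditionally on the preliminary standardization, the following statements hold.*

*(a) For every distribution $P$ and every $n$, $\Pr(\tilde q\le q(P))\ge1-\alpha$.*

*(b) If $P\in\mathcal E_q$ with $q\le p-2$, then $\Pr(\tilde q=q)\ge1-\alpha$ as soon as $2\sqrt p\,c_n$ is less than the smallest positive singular value of $D^{\mathfrak a}$.*

In particular, on clean elliptical data with any tails, the probability of selecting a component, and hence of flagging any observation, is at most $\alpha$.

### 4.3. Outlier identification

As in Archimbaud et al. (2018), observations are ranked by the norm of their selected coordinates. Fix $p$, and suppose that $q$ is selected consistently and $e_n=O_P(n^{-1/2})$. By Proposition 3, the distance of a point with standardized value $z$ differs from its oracle distance in the true Fisher subspace by $(1+|z|)\,O_P(n^{-1/2})$, uniformly in $z$.

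The reduction loses no information on group membership if one more number is kept. By (2), each group density in (1) depends only on the first $q$ invariant coordinates and on the norm of the others.

## 5. Behavior of the universal pair in large dimension

Fix $k\ge2$ weights, $k$ distinct centers affinely spanning $\mathbb R^q$, and a constant $K\ge1$. Let $\mathcal C_p$ be the set of mixtures (1) in $\mathbb R^p$ that have these weights and centers in canonical coordinates and satisfy

$$\Pr\big(K^{-1}\le R_j/\sqrt p\le K\big)\ge3/4,\qquad j=1,\dots,k. \tag{7}$$

Condition (7) keeps the noise in each coordinate on the scale of the centers. The radial laws are otherwise arbitrary and may change with $p$. The matrix $\Gamma$ is unrestricted, and the groups may overlap heavily.

**Theorem 2.** *Let $(m,V_1)$ be given by (6) and let $q\le d\le p-2$. There are $c>0$ and $p_0$, depending only on the weights, the centers and $K$, such that*
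$$\rho_q-1\ge c\,p^{-k}\qquad\text{for all }p\ge p_0\text{ and }P\in\mathcal C_p.$$
*If $p\ge p_0$ and $n/p^{2k+7}\to\infty$, then, uniformly over $\mathcal C_p$,*
$$\sin\theta_n=O_P\big(p^{k+7/2}/\sqrt n\big).$$
*If moreover $p^{k+7/2}\log n/\sqrt n\to0$, the threshold $\tau_n=p^{7/2}\log n/\sqrt n$ selects exactly $q$ components with probability tending to one.*

Polynomial guarantees without separation are known for a fixed number of Gaussian groups (Belkin and Sinha, 2010; Moitra and Valiant, 2010), and for spherical groups with slowly decaying characteristic functions (Kalavasis et al., 2026). Theorem 2 concerns the subspace only, but allows an unknown shape and different unknown radial laws. Already for Gaussian groups, statistical query algorithms have complexity $p^{\Omega(k)}$ (Diakonikolas et al., 2017), so an exponent linear in $k$ is to be expected. We do not claim that $2k+7$ is optimal.

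## 6. Conclusion and perspectives

The eigenvalue condition attached to ICS since 2009 can be made to hold on the whole elliptical mixture model exactly when at least two noise dimensions are present. One pair then ranks the relevant components first for any proportion of outliers, and their number can be selected without assuming a Gaussian bulk.

The results are theoretical, and no simulations are reported. The constants are conservative and the eigenvalue gap can be small. The pair $\mathrm{COV}$–$\mathrm{COV}_4$ may well be more powerful on the alternatives that it does detect. A numerical comparison, a sharper exponent in Theorem 2, and calibrated cut-offs for individual distances under unknown radial laws remain to be obtained.

## Appendix A. Proofs of Propositions 1 and 2

### A.1. Proposition 1

By (2), both matrices are diagonal at these mixtures, with equal last $p-1$ entries. Put
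$$\Delta(\epsilon,\delta)=\log\frac{(V_2)_{11}}{(V_2)_{22}}-\log\frac{(V_1)_{11}}{(V_1)_{22}}.$$
The three situations correspond to $\Delta>0$, $\Delta<0$ and $\Delta=0$.

The function $a=a_2-a_1$ is continuous, is not identically zero and satisfies $\int a(|x|)|x|^4d\Phi=0$. So $a(\delta_+)>0>a(\delta_-)$ for some $\delta_\pm>0$. We have $\Delta(0,\delta)=0$ and
$$\partial_\epsilon\Delta(0,\delta)=\int a(|x|)(x_1^2-x_2^2)\,d\mathcal N(\delta e_1,\sigma^2I),$$
which tends to $\delta^2a(\delta)$ as $\sigma\to0$. Fix $\sigma$ small enough. Then $\Delta(\epsilon,\delta_+)>0>\Delta(\epsilon,\delta_-)$ for all small $\epsilon$, and continuity in $\delta$ gives a zero in between. ∎

### A.2. Proposition 2

Suppose that the noise eigenvalue is simple on the set $\mathcal E'$ of members of $\mathcal E_{p-1}$ with all moments finite.

*The noise eigenvalue has a fixed rank.* Put two members of $\mathcal E'$ in canonical coordinates, which does not change their eigenvalues. Their convex combinations belong to $\mathcal E'$ and are in canonical coordinates. Along this segment, the ordered eigenvalues and the noise eigenvalue $(V_2)_{pp}/(V_1)_{pp}$ are continuous. A simple eigenvalue cannot change rank, so the noise eigenvalue is $\rho_{j_0}$ for one fixed $j_0$ throughout $\mathcal E'$.

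*A bimodal-type mixture that is a spherical marginal.* Choose $\delta>0$ with $(1+2\delta^2)^p<2$, and let $f$ be the density of $\frac12\mathcal N(-\delta,1)+\frac12\mathcal N(\delta,1)$. Then $f(x)=H(x^2)$, where $H(s)=c_0e^{-s/2}h(s)$ and $h(s)=\cosh(\delta\sqrt s)$. The power series of $h$ gives $0\le h^{(j)}\le\delta^{2j}h$ on $[0,\infty)$. By Leibniz' rule,
$$(-1)^pH^{(p)}(s)\ge c_0\,2^{-p}e^{-s/2}h(s)\{2-(1+2\delta^2)^p\}>0.$$
Let $g=(-1/\pi)^pH^{(p)}$. Integrating two coordinates out of $g(|x|^2)$ replaces $g(s)$ by $\pi\int_s^\infty g$. Hence $g(|x|^2)$ is a density on $\mathbb R^{2p+1}$ with first marginal $f$. Its first $p$ coordinates form a spherical vector $E$ with $E_1\sim f$ and all moments finite.

*The contradiction.* Let $X^*$ have independent coordinates, the first $p-1$ with density $f$ and the last one standard Gaussian, and let it be independent of $E$. Its law $P^*$ belongs to $\mathcal E'$ and has noise direction $e_p$.

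Let $B_n$ be discretizations of $(X_2^*,\dots,X_p^*)$ that converge to it in every $L^s$ and have finite supports affinely spanning $\mathbb R^{p-1}$. The law $P_n$ of
$$(0,B_n)+(E_1,E_2/n,\dots,E_p/n)$$
belongs to $\mathcal E'$ and has noise direction $e_1$. It converges to $P^*$ weakly and in all moments.

Thus $e_1$ is an eigenvector for $\rho_{j_0}(P_n)$, and in the limit for $\rho_{j_0}(P^*)$. Since $e_p$ is also an eigenvector for $\rho_{j_0}(P^*)$, the noise eigenvalue of $P^*$ is not simple. ∎

## Appendix B. Proof of Theorem 1

Write $u\wedge v=uv'-vu'$. For a subspace $N$ of dimension $r$, let $O(N)$ be the orthogonal maps fixing $N^\perp$ pointwise, with Lie algebra $\mathfrak{so}(N)$. The matrices $u_a\wedge u_b$, $a<b$, built from an orthonormal basis of $N$, form an orthonormal basis of $\mathfrak{so}(N)$. Therefore

$$\sum_{A\in\text{ basis of }\mathfrak{so}(N)}AA'=(r-1)\Pi_N. \tag{8}$$

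The singular values of an antisymmetric matrix come in pairs. So a unit element of $\mathfrak{so}(p)$ has $\|A\|\le1$ and $\|A\|_F=\sqrt2$.

### B.1. Symmetries

**Lemma 1.** *Let $L\in\mathfrak a$ have lower blocks $(b/\sqrt p,\ B)$. Then $D^{\mathfrak a}L=0$ if and only if the flow of the vector field $z\mapsto Bz+b$ preserves the law of $Z$. In particular, $\ker D$ is the Lie algebra $\mathfrak g$ of the group $G$ of orthogonal maps preserving the law of $Z$.*

*Proof.* The injective map $y(\cdot)$ carries this flow to $\phi_s(y)=e^{sL}y/|e^{sL}y|$, whose vector field is $v_L$. If the flow preserves the law, differentiation at $s=0$ gives $D^{\mathfrak a}L=0$.

Conversely, if $D^{\mathfrak a}L=0$, then $\mathbb E[v_L(Y)'\nabla h(Y)]=0$ for $h(y)=e^{it'y}$ and all $t$. By Fourier inversion, this holds for every smooth $h$ on the sphere. Applied to $h\circ\phi_s$, it shows that $\mathbb E\,h(\phi_s(Y))$ is constant in $s$. ∎

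**Lemma 2.** *Let $P\in\mathcal E_q$, $q\le p-2$, be in canonical coordinates. The flow of $\xi(x)=Bx+b$ preserves $P$ if and only if $b=0$ and $B\in\mathfrak{so}(N)$.*

*Proof.* Sufficiency is clear. The characteristic function of $P$ is
$$\chi(t)=\sum_j\epsilon_je^{it'\mu_j}\psi_j(|t|),\qquad\psi_j(\lambda)=\mathbb E\,\Omega(\lambda R_j),\qquad\Omega(s)=\mathbb E\cos(sU_1).$$
Since $p\ge3$, the density of $U_1$ has bounded variation, and integration by parts shows that $s\Omega'(s)$ is bounded. By dominated convergence, $\psi_j$ is continuously differentiable on $(0,\infty)$, without any moment assumption.

Differentiating the invariance of $\chi$ along the flow gives $i(t'b)\chi(t)+\nabla\chi(t)'B't=0$ for $t\ne0$. On the sphere $|t|=\lambda$, this reads
$$\sum_j\epsilon_je^{it'\mu_j}f_j(t)=0,\qquad f_j(t)=i\,t'\xi(\mu_j)\,\psi_j(\lambda)+(t'Bt)\,\psi_j'(\lambda)/\lambda.$$

Fix a unit vector $v\in N$ and take $t=u\pm\sqrt{\lambda^2-|u|^2}\,v$, with $u\in F$ and $|u|<\lambda$. Then $f_j(t)=g_j(u)\pm\sqrt{\lambda^2-|u|^2}\,h_j(u)$ for some polynomials $g_j,h_j$. Adding and subtracting the two identities gives
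$$\sum_j\epsilon_je^{iu'\mu_j}g_j(u)=\sum_j\epsilon_je^{iu'\mu_j}h_j(u)=0$$
on a ball of $F$. Exponentials with distinct frequencies are linearly independent over the polynomials, so $g_j=h_j=0$. Hence every $f_j$ vanishes on the sphere.

Its imaginary part, for $\lambda$ so small that $\psi_j(\lambda)\ne0$, gives $\xi(\mu_j)=0$. So $\xi$ vanishes on $F$, that is, $b=0$ and $BF=0$. Its real part, for $\lambda$ such that $\psi_j'(\lambda)\ne0$, shows that $B$ is antisymmetric. Such a $\lambda$ exists because $\psi_j$ is not constant. ∎

### B.2. Perturbation

The matrix $M$ in (4) is a function of the operator $D$.

**Lemma 3.** *For any two operators $D,\tilde D:\mathfrak{so}(p)\to L^2(\nu)$,*
$$\|\tilde M-M\|_F\le\frac{p^2}{\kappa}\|\tilde D-D\|_F.$$

*Proof.* Let $c_{ij}=\langle\tilde A_i,A_j\rangle$. Expanding each basis in the other gives
$$\tilde C(\tau)-C(\tau)=\sum_{i,j}\big(1\{\tilde s_i\le\tau\}-1\{s_j\le\tau\}\big)c_{ij}\,\tilde A_iA_j'.$$
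The positive part is the projection on the positive semidefinite cone, so it is 1-Lipschitz in Frobenius norm. Also $\|\tilde A_iA_j'\|_F\le\sqrt2$. Integrating over $\tau$,
$$\|\tilde M-M\|_F\le\frac{\sqrt2}{\kappa}\sum_{i,j}|\tilde s_i-s_j|\,|c_{ij}|.$$

We bound this sum in the spirit of Araki and Yamagami (1981). Write $DA_j=s_ju_j$ and $\tilde D\tilde A_i=\tilde s_i\tilde u_i$, where the $u_j$ are orthonormal for $s_j>0$ and zero otherwise, and likewise for the $\tilde u_i$. With $\Delta=\tilde D-D$,
$$(\tilde s_i^2-s_j^2)c_{ij}=\tilde s_i\langle\tilde u_i,\Delta A_j\rangle+s_j\langle\Delta\tilde A_i,u_j\rangle.$$
Hence $|\tilde s_i-s_j||c_{ij}|\le\max\{|\langle\tilde u_i,\Delta A_j\rangle|,\,|\langle\Delta\tilde A_i,u_j\rangle|\}$. By Bessel's inequality, the squares of these terms sum to at most $2\|\Delta\|_F^2$. By the Cauchy–Schwarz inequality, the terms themselves sum to at most $\sqrt2\,\ell\|\Delta\|_F$. Finally, $2\ell\le p^2$. ∎

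For $y$ on the sphere, let $D_yA$ be the function $t\mapsto i(t'Ay)e^{it'y}$. We have $\|D_yA\|=|Ay|$. The Gaussian fourth moment bound gives
$$\|D_yA-D_{\tilde y}A\|\le|A(y-\tilde y)|+\sqrt3\,|A\tilde y|\,|y-\tilde y|.$$
Summing squares over a basis and using (8), we obtain
$$\|D_y\|_F\le\sqrt p,\qquad\|D_y-D_{\tilde y}\|_F\le3\sqrt p\,|y-\tilde y|.$$

Now let $P$ be standardized, and let $\tilde P$ have location $\tilde m$ and scatter $\tilde V_1$. Put $e=\|\tilde V_1^{-1/2}-I\|+|\tilde V_1^{-1/2}\tilde m|/\sqrt p$. Standardizing by $\tilde P$ replaces $y(x)$ by $Ty(x)/|Ty(x)|$ for a matrix $T$ with $\|T-I\|\le e$. This moves $y(x)$ by at most $2e$. Therefore

$$\|D(\tilde P)-D(P)\|_F\le6\sqrt p\,e+\Big\|\int D_{y(x)}\,d(\tilde P-P)(x)\Big\|_F. \tag{9}$$

### B.3. Part (a)

Replacing $X$ by $TX+b$ replaces $Z$ by $OZ$, where $O=(TV_1T')^{-1/2}TV_1^{1/2}$ is orthogonal. By (3), the new form evaluated at $(OAO',OBO')$ equals the old form at $(A,B)$. So $C(\tau)$ and $M$ are conjugated by $O$, and $V_2$ becomes $TV_2T'$.

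Since $\|DA\|\le\mathbb E|AY|\le1$ for unit $A$, we have $s_\ell\le1$. Thus $0\preceq M\preceq I$.

For continuity, apply Lemma 3 and (9) with $\tilde P=P_n$. The last term of (9) tends to zero because $x\mapsto D_{y(x)}$ is bounded and continuous with values in a separable Hilbert space.

### B.4. Parts (b) and (c)

By the equivariance just proved, every element of $G$ commutes with every $C(\tau)$. Differentiating, so does every $A\in\mathfrak g$. By Lemma 1, $C(0)=-\sum A^2$, where the sum runs over an orthonormal basis of $\mathfrak g$. So $C(0)$ commutes with $C(\tau)$.

Let $H$ be the span of the eigenvectors of $C(0)$ with eigenvalues at least $\kappa$. It is invariant under $C(\tau)$, and $C(\tau)\succeq C(0)\succeq\kappa I$ on $H$. The integrand in (4) therefore vanishes on $H$ for every $\tau$. Moreover, $C(\tau)=C(0)$ for $\tau<s_*$. For every distribution, we thus have

$$MH=\{0\},\qquad M\succeq s_*\big(I-C(0)/\kappa\big)_+. \tag{10}$$

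If $q=0$, then $C(0)=(p-1)I$ and $M=0$. Assume $q\ge1$ and put $r=p-q$. Note that $r-1\ge p-d-1>\kappa$. The eigenvalues of $V_1^{-1}V_2$ are those of $I+M$, and its eigenvectors are those of $M$ multiplied by $V_1^{-1/2}$.

*Part (b).* In canonical coordinates, (2) gives $Z=(V_F^{-1/2}(X_F-m_F),\,X_N/\sqrt\gamma)$. Lemma 2 then shows that $\mathfrak g=\mathfrak{so}(N)$. By (8), $C(0)=(r-1)\Pi_N$, and (10) gives $MN=\{0\}$ and $M\succeq s_*\Pi_F$. Since $V_1^{-1/2}F=F$, the claim holds in canonical coordinates. Eigenvectors and Fisher's subspace transform in the same way under affine maps, so it holds in general.

*Part (c).* Use coordinates $X=(S,E)$, with $F$ and $N$ the corresponding coordinate subspaces. Formula (2) still applies. So $O(N)\subset G$, and $N$ has the largest dimension among subspaces with this property.

Suppose that $O(N')\subset G$ and $\dim N'=r$. Since $r>p/2$, the intersection $N\cap N'$ contains a unit vector $u$. By linearity, $u\wedge v\in\mathfrak g$ for all $v\in N+N'$. For $v,\tilde v\perp u$, we have $[u\wedge v,u\wedge\tilde v]=-v\wedge\tilde v$. Hence $\mathfrak{so}(N+N')\subset\mathfrak g$. As $G$ also contains the reflection along $u$, it contains $O(N+N')$. Maximality forces $N'=N$.

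This proves that the signal subspace is unique. Taking $N'=ON$ for $O\in G$, it also shows that $G$ preserves $N$. So $\mathfrak g=\mathfrak{so}(N)\oplus\mathfrak h$ with $\mathfrak h\subset\mathfrak{so}(F)$. By (8), $C(0)$ is block diagonal, equals $(r-1)I$ on $N$, and is at most $(q-1)I$ on $F$.

Since $p\ge2d+1$, we have $\kappa\ge q-1/2$. Now (10) gives $MN=\{0\}$ and $M\succeq s_*\Pi_F/(2q-1)$. ∎

## Appendix C. Proofs of Propositions 3 and 4

Let $\xi_1,\dots,\xi_n$ be independent copies of a Hilbert-valued variable of norm at most $\sqrt p$. The norm of $n^{-1}\sum\xi_i-\mathbb E\xi_1$ has mean at most $\sqrt{p/n}$. It changes by at most $2\sqrt p/n$ when one variable is changed. McDiarmid's inequality gives

$$\Pr\Big(\Big\|\frac1n\sum_i\xi_i-\mathbb E\xi_1\Big\|\le\sqrt p\,c_n\Big)\ge1-\alpha. \tag{11}$$

*Proposition 3.* Apply (11) to $\xi_i=D_{y(X_i)}$. Together with (9) and Lemma 3, this gives $\|\hat M-M\|_F\le\eta_n$. Weyl's inequality bounds the eigenvalue errors.

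By Theorem 2 of Yu et al. (2015), the sine of the largest angle between the leading $q$-dimensional eigenspaces of $\hat M$ and $M$ is at most $2\eta_n/(\rho_q-1)$. Multiplying the sample eigenspace by $\hat V_1^{-1/2}$ adds at most $e_n$ to this sine. ∎

*Proposition 4.* Over an orthonormal basis of $\mathfrak a$, we have $\sum_L|v_L(y)|^2\le\sum_L|Ly|^2=p$. So (11) applies, and $\|\hat D^{\mathfrak a}-D^{\mathfrak a}\|\le\sqrt p\,c_n$ with probability at least $1-\alpha$. On this event, each singular value moves by at most $\sqrt p\,c_n$.

By Lemma 1, the rotations of $E$ give a subspace of $\ker D^{\mathfrak a}$ of dimension $\binom{p-q(P)}2$, whatever the standardization. This proves (a).

In case (b), Lemmas 1 and 2 show that the kernel has dimension exactly $\binom{p-q}2$. The other empirical singular values exceed $\sqrt p\,c_n$. Since $\binom{p-j}2>\binom{p-q}2$ for $j<q$, we get $\tilde q=q$. ∎

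## Appendix D. Proof of Theorem 2

We work in canonical coordinates and take $p$ large. Positive constants $c$ and $C$ depend only on the weights, the centers, $K$ and any fixed test polynomial. Put $R=R_J$ and $\mathcal B=\{K^{-1}\le R/\sqrt p\le K\}$.

### D.1. The standardization is bounded

We show that, in (2),

$$|m|\le C,\qquad cI\preceq V_1\preceq CI. \tag{12}$$

Let $w_0=2p/(p+|X_N|^2/\gamma)$. Then $0\le w_0-w\le w|Z_F|^2/p$. By (6), $\mathbb E(w_0-w)\le q/p$, and so $1\le\mathbb Ew_0\le1+q/p$.

By (7), the event $1/(2K^2)\le|X_N|^2/p\le K^2$ has probability at least $2/3$ for large $p$. Therefore
$$\frac{4/3}{1+K^2/\gamma}\le\mathbb Ew_0\le\frac23+\frac{2}{1+1/(2K^2\gamma)},$$
which forces $c\le\gamma\le C$.

Next, $w\le2p\gamma/(R^2|U_N|^2)$ and $\mathbb E(|U_F|^2/|U_N|^2)=q/(p-q-2)$. It follows that $\mathbb E[w|X_F|^2]\le C$. By (6), $m_F=\mathbb E[wX_F]$ and $V_F\preceq\mathbb E[wX_FX_F']$, so both are bounded.

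On $\mathcal B$ we have $w_0\ge c$. By Markov's inequality, $w\ge c/2$ on $\mathcal B$ outside an event of probability $O(1/p)$. For a unit vector $u\in F$, the conditional density of $u'X$ given $(J,R)$ is at most $C$ on $\mathcal B$. So, for a small constant $c$, the event $\mathcal B\cap\{|u'(X-m)|\ge c\}$ has probability at least $1/2$. Hence $u'V_Fu=\mathbb E[w\,(u'(X-m))^2]\ge c$, which proves (12).

### D.2. The eigenvalue gap

By Theorem 1(b), it suffices to show that $s_*\ge cp^{-k}$.

*Reduction to $q+1$ coordinates.* The kernel of $D$ is $\mathfrak{so}(N)$. Its orthogonal complement is the sum of $\mathfrak{so}(F)$ and the spaces $F\wedge e_j$, $j>q$. The form (3) is invariant under sign changes and permutations of the coordinates in $N$. So these spaces are orthogonal for it, and it is the same on every $F\wedge e_j$. Hence $s_*=\|DA_p\|$ for some unit $A_p\in\mathfrak{so}(q+1)$, acting on $W=(Z_1,\dots,Z_{q+1})'$.

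*Polynomial test functions.* Write $\partial_Ah(y)=(Ay)'\nabla h(y)$. For a multi-index $\beta$, the Hermite polynomial $H_\beta$ satisfies
$$\int H_\beta(t)e^{it'y}d\nu(t)=(iy)^\beta e^{-|y|^2/2},\qquad\int H_\beta^2\,d\nu=\beta!.$$
Since $|Y|=1$ and $\partial_A|y|^2=0$, pairing $DA$ with $H_\beta$ gives
$$|\mathbb E\,(\partial_Ay^\beta)(Y)|\le\sqrt{e\,\beta!}\;\|DA\|.$$
Let $h$ be a homogeneous polynomial of degree $a\le2k$ in $q+1$ variables, and let $b\ge1$ be an integer. Apply the last bound to the monomials of $y_0^b\,h(y_1,\dots,y_{q+1})$. As $Y_j=Y_0Z_j/\sqrt p$ for $j\ge1$, we get

$$\big|\mathbb E\big[Y_0^{a+b}\,(\partial_{A_p}h)(W)\big]\big|\le Cp^{a/2}s_*\le Cp^ks_*. \tag{13}$$

*Passing to the limit.* Suppose that $p^ks_*\to0$ along a sequence of mixtures with $p\to\infty$. By (12), we can pass to a subsequence along which $m_F$, $V_F$ and $\gamma$ converge to nondegenerate limits and $A_p\to A\ne0$. We can also assume that $(J,R/\sqrt p)$ converges in law to $(J,\sigma)$, with $\sigma\in[0,\infty]$. By (7), $\Pr(J=j,\ K^{-1}\le\sigma\le K)>0$ for every $j$.

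The vector $\bar U=\sqrt p\,(U_1,\dots,U_{q+1})'$ has bounded moments of each order, and it converges to a standard Gaussian vector $\zeta$ independent of $(J,\sigma)$. On $\{\sigma<\infty\}$, the limits of $Y_0$ and $W$ are
$$\omega=(1+\sigma^2/\gamma)^{-1/2},\qquad W_\infty=\Lambda(\mu_J+\sigma\zeta),$$
where $\Lambda$ is an invertible affine map of $\mathbb R^{q+1}$.

By (12), $R\le C\sqrt{p+|Z|^2}$. Hence $Y_0\le C\sqrt p/R$ and $Y_0|W|\le C(1+|\bar U|)$. The variables in (13) are therefore uniformly integrable. Because $b\ge1$, their contribution from $\{R/\sqrt p\ge L\}$ is $O(1/L)$. In the limit,
$$\mathbb E\big[\omega^{a+b}(\partial_Ah)(W_\infty);\ \sigma<\infty\big]=0\qquad\text{for all }b\ge1.$$

The variable $\omega$ is bounded and determines $\sigma$. By the Weierstrass theorem, $\mathbb E[(\partial_Ah)(W_\infty)\mid\sigma]=0$ for almost every finite $\sigma$. By linearity, this holds for all polynomials $h$ of degree at most $2k$, outside a single null set.

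*The limit equations have no nonzero solution.* Let $\xi(x)=Bx+b_0$ be the vector field $A$ expressed in the coordinates $x=\Lambda^{-1}(W_\infty)$. It is nonzero. Put $\pi_j(\sigma)=\Pr(J=j\mid\sigma)$.

Gaussian smoothing, $h\mapsto\mathbb E\,h(\cdot+\sigma\zeta)$, is a bijection of the polynomials of degree at most $2k$. Gaussian integration by parts thus turns the limit equations into

$$\sum_j\pi_j(\sigma)\Big\{\xi(\mu_j)'\nabla g(\mu_j)+\sigma^2\,\mathrm{tr}\big(B\,\nabla^2g(\mu_j)\big)\Big\}=0 \tag{14}$$

for almost every finite $\sigma$ and every polynomial $g$ of degree at most $2k$.

We use squared polynomials vanishing at the centers, as in the moment theory of mixtures (Lindsay, 1989). Take $v$ such that the numbers $v'\mu_j$ are distinct, and let $g(x)=\prod_i\{v'(x-\mu_i)\}^2$. Then (14) becomes
$$2\sigma^2(v'Bv)\sum_j\pi_j(\sigma)\prod_{i\ne j}\{v'(\mu_j-\mu_i)\}^2=0.$$
Choosing $\sigma>0$ gives $v'Bv=0$ for a dense set of $v$. So $B$ is antisymmetric and the trace term in (14) always vanishes.

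Now take $g(x)=u'(x-\mu_j)\prod_{i\ne j}\{v'(x-\mu_i)\}^2$, with $u$ arbitrary, and choose $\sigma$ with $\pi_j(\sigma)>0$. This gives $\xi(\mu_j)=0$ for every $j$. Hence $\xi$ vanishes on $\mathbb R^q\times\{0\}$, so $b_0=0$ and $B$ has rank at most one. An antisymmetric matrix of rank at most one is zero. This contradicts $\xi\ne0$ and proves the bound on the gap.

### D.3. The sampling error

We show that $e_n=O_P(p/\sqrt n)$, uniformly, using the geodesic convexity of the Student likelihood (see Dümbgen et al., 2015).

Let $\bar Z=(1,Z')'$. On $\mathcal B$, (12) gives $Y_0\ge c$. For any scalar $a$ and vector $v$,
$$\mathbb E[(a+v'X)^2;\mathcal B]\ge\tfrac34\big\{\mathbb E(a+v'\mu_J)^2+|v|^2/K^2\big\}\ge c\,(a^2+|v|^2).$$
Using (12) again, $\mathbb E[Y_0^4\bar Z\bar Z']\succeq cI$. By (6), $\mathbb E[w\bar Z\bar Z']=I$. Both random matrices have Frobenius norm at most $2p$. So their empirical means, written with $\mathbb E_n$, are within $O_P(p/\sqrt n)$ of their expectations.

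Now use the coordinates in which $P$ is standardized. For $n>2p$ the sample solution of (6) exists almost surely. Its equations say that
$$\hat\Sigma=\begin{pmatrix}1&\hat m'\\ \hat m&\hat V_1+\hat m\hat m'\end{pmatrix}$$
is a stationary point of $\Sigma\mapsto2p\,\mathbb E_n\log(p-1+\bar Z'\Sigma^{-1}\bar Z)+\log\det\Sigma$.

Write $\hat\Sigma=\exp(-\hat sS)$, with $S$ symmetric, $\|S\|_F=1$ and $\hat s\ge0$. Put
$$f(s)=2p\,\mathbb E_n\log\big(p-1+\bar Z'e^{sS}\bar Z\big)-s\,\mathrm{tr}\,S.$$
Then $f'(\hat s)=0$ and $|f'(0)|\le\|\mathbb E_n[w\bar Z\bar Z']-I\|_F=O_P(p/\sqrt n)$.

Let $\lambda_i$ be the eigenvalues of $S$ and $\bar Z_i$ the coordinates of $\bar Z$ in an eigenbasis. The second derivative of the logarithm in $f$ is the variance of a discrete law. This law has mass $\pi_0\propto p-1$ at zero and masses $\pi_i\propto\bar Z_i^2e^{s\lambda_i}$ at the $\lambda_i$. So $f$ is convex. By the Cauchy–Schwarz inequality, the variance is at least $\pi_0\sum_i\pi_i\lambda_i^2$. Since $|\lambda_i|\le1$, we obtain, for $0\le s\le1$,
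$$f''(s)\ge e^{-3}\,\mathbb E_n\big[Y_0^4|S\bar Z|^2\big]\ge c$$
with probability tending to one.

Consequently $c\min(\hat s,1)\le|f'(0)|$. Thus $\|\hat\Sigma-I\|_F=O_P(p/\sqrt n)$, and so $e_n=O_P(p/\sqrt n)$.

As $\kappa\ge1/2$, Proposition 3 now gives $\max_j|\hat\rho_j-\rho_j|=O_P(p^{7/2}/\sqrt n)$ and, with the gap from D.2, $\sin\theta_n=O_P(p^{k+7/2}/\sqrt n)$. Under the last hypothesis of the theorem, $\tau_n$ is of larger order than the eigenvalue error and of smaller order than the gap. It therefore selects exactly $q$ components with probability tending to one. ∎
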